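\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\mfN}{\mathfrak{N}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
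\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\title{A direct proof of local existence for the Israel--Stewart equations\\ with a physical vacuum boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhong's local existence theorem for a relativistic gas with bulk viscosity surrounded by a physical vacuum. We add a small constant sink to the pressure equation. A level set of the pressure then recedes faster than sound, so the region inside it needs no boundary condition, and the classical theory of symmetric hyperbolic systems applies there. One weighted energy estimate allows us to remove the sink. The proof uses no Nash--Moser iteration, linearized theory, elliptic estimate or vorticity equation. It also strengthens the theorem: the velocity keeps the weighted Sobolev regularity of its initial value.
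\end{abstract}

\tableofcontents

\section{Introduction}

In the Israel--Stewart theory of relativistic viscous fluids \cite{IS}, the viscous stresses are unknowns with their own relaxation equations. Zhong \cite{Z26} recently proved local existence for a body of such a gas in vacuum, when the only dissipation is bulk viscosity. That proof is a Nash--Moser iteration built on the linear theory of \cite{Z25}. Here we prove the theorem by a direct energy method.

The unknowns are the energy density $\rho$, the bulk viscosity $\Pi$ and the $4$-velocity $u=(u^0,\vec u)$, where $u^0=(1+\abs{\vec u}^2)^{1/2}$. The pressure is $p=\rho^{1+\kappa}$ with $\kappa>0$. On Minkowski space, with $\Delta^{i\mu}\p_\mu=\p_i+u^iu^\mu\p_\mu$, the equations are
\begin{equation}\label{eq:IS}
\begin{aligned}
u^\mu\p_\mu\rho+(\rho+p+\Pi)\p_\mu u^\mu&=0,\\
(\rho+p+\Pi)u^\mu\p_\mu u^i+\Delta^{i\mu}\p_\mu(p+\Pi)&=0,\\
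\tau_\Pi u^\mu\p_\mu\Pi+\Pi+\lambda(\rho)\Pi^2+\zeta(\rho)\p_\mu u^\mu&=0.
\end{aligned}
\end{equation}
Greek indices run from $0$ to $3$, Latin indices from $1$ to $3$, and $x^0=t$. We write $\alpha=1/\kappa$ throughout.

\subsection{Physical vacuum boundary condition and Eulerian formulation}

We use the variables and hypotheses of \cite{Z26}. The gas fills a bounded domain $\Omega_t$, whose boundary $\Gamma_t$ moves with the fluid. The physical vacuum condition requires
\[
r:=\rho^\kappa\qquad\text{and}\qquad \pi:=\Pi^{1/(2+\alpha)}
\]
to be comparable to $\dist(\cdot,\Gamma_t)$. The relaxation time is $\tau_\Pi=1/(2+\alpha)$. The functions $\hat\zeta(r)=r^{-2-\alpha}\zeta(r^\alpha)$ and $\hat\lambda(r)=r^{2+\alpha}\lambda(r^\alpha)$ are assumed smooth on $[0,\infty)$, with $\hat\zeta>0$. Set
\[
a_0=\frac\pi r,\qquad a_1=1+r+r^2a_0^{2+\alpha},\qquad a_2=\frac1{a_1},\qquad a_3=a_0^{1+\alpha}a_2,\qquad a_4=\frac{\hat\zeta}{a_0^{1+\alpha}}.
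\]
Then \eqref{eq:IS} becomes
\begin{equation}\label{eq:Euler}
\begin{aligned}
u^\mu\p_\mu r+\kappa ra_1\p_\mu u^\mu&=0,\\
u^\mu\p_\mu u^i+(1+\alpha)a_2\Delta^{i\mu}\p_\mu r+(2+\alpha)ra_3\Delta^{i\mu}\p_\mu\pi&=0,\\
u^\mu\p_\mu\pi+\pi+r\hat\lambda a_0^{3+\alpha}+ra_4\p_\mu u^\mu&=0.
\end{aligned}
\end{equation}
The causality condition of \cite{BDN} says that the sound speed $c_s$ is at most one:
\begin{equation}\label{eq:causal}
c_s^2:=p'(\rho)+\frac{\zeta}{\tau_\Pi(\rho+p+\Pi)}=(1+\kappa)r+\frac{(2+\alpha)\hat\zeta r^2}{a_1}\le1.
\end{equation}

\subsection{Lagrangian formulation and main result}

Let $\eta(t,y)$ be the flow of $\vec u/u^0$, and let $R,U,P,A_j$ be the compositions of $r,u,\pi,a_j$ with $\eta$. With $F=\nabla_y\eta$, put
\[
\mathcal D_i=U_iU^0\p_t+(F^{-1})^l_i\p_l,\qquad
\vartheta=\frac{U^i}{U^0}\p_tU_i+\Big(\delta^{ij}-\frac{U^iU^j}{(U^0)^2}\Big)(F^{-1})^l_i\p_lU_j.
\]
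These are $\Delta^{i\mu}\p_\mu$ and $\p_\mu u^\mu$ in the new coordinates. The problem on $[0,T]\times\Omega_0$ is
\begin{equation}\label{eq:Lagrange}
\begin{gathered}
U^0\p_tR+\kappa RA_1\vartheta=0,\qquad
U^0\p_tP+P+R\hat\lambda(R)A_0^{3+\alpha}+RA_4\vartheta=0,\\
U^0\p_tU_i+(1+\alpha)A_2\mathcal D_iR+(2+\alpha)RA_3\mathcal D_iP=0,\qquad \p_t\eta=\vec U/U^0,\\
R=P=0\ \text{on }\Gamma_0,\qquad R,P\sim\dist(\cdot,\Gamma_0),\qquad \eta(t,\Gamma_0)=\Gamma_t,\\
(R,\vec U,P,\eta)|_{t=0}=(r_0,\vec u_0,\pi_0,\Id).
\end{gathered}
\end{equation}

\begin{thm}[Main result, informal]
Let $k\ge\frac1{2\kappa}+10$ be an integer. Suppose that the data satisfy the physical vacuum condition and \eqref{eq:causal}, and have $2k$ derivatives in the weighted $L^2$ spaces of Definition~\ref{defn:data}. Then \eqref{eq:Lagrange} has a classical solution for a short time, and its velocity stays in the space of the initial velocity.
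\end{thm}

The precise statement is Theorem~\ref{thm:main}. It contains the main theorem of \cite{Z26}, in which the data have at least $32$ more derivatives than the solution; see Remark~\ref{rmk:comparison}.

\subsection{Difficulty and strategy}

There are two difficulties. The system degenerates at $\Gamma_t$, and the equation for $\Pi$ is driven by a derivative of the velocity. Our proof has three ingredients.

\emph{The total pressure as unknown.} We use $h=(p+\Pi)^{1/(1+\alpha)}$, $v=\vec u/u^0$ and $z=\pi/r$. The equations for $h$ and $v$ contain no derivative of $z$. The divergence of the velocity cancels from a linear combination of the equations for $h$ and $z$, so no derivative is lost in estimating $z$.

\emph{An energy with a null form.} Consider the model $Dh+\kappa h\dv v=0$, $Dv+\nabla h=0$, where $D=\p_t+v\cdot\nabla$. Commute with $N$ coordinate derivatives and put $m=N+\alpha$. The time derivative of the obvious energy
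\[
\int\alpha h^{m-1}\abs{\nabla^Nh}^2+h^m\abs{\nabla^Nv}^2\,dx
\]
contains one term that this energy does not control. That term is cancelled by adding
\[
\frac Nm\int h^m\sum_{\abs J=N-1}\Big((\dv\p_Jv)^2-\tr\big((\nabla\p_Jv)^2\big)\Big)\,dx.
\]
Since $N/m<1$, the corrected density is still positive at every point. Coercivity therefore needs no elliptic or vorticity estimate.

\emph{A constant sink.} To construct solutions we replace $Dh$ by $Dh+\delta$ and solve in $\{h>\delta^3\}$. The boundary of this region moves into the gas at a speed of order $\delta$, while the sound speed there is of order $\delta^{3/2}$. Energy can only leave through it, and inside it the system is nondegenerate. The constant $\delta$ disappears when the equations are differentiated, and its effect on the weights has a favorable sign.

\subsection{Related work}

\emph{Physical vacuum boundaries.} For the compressible Euler equations in three dimensions, Coutand and Shkoller \cite{CS} and Jang and Masmoudi \cite{JM} constructed solutions in Lagrangian coordinates. Ifrim and Tataru \cite{IT} gave an Eulerian theory at low regularity, based on a time discretization, and Liu and Luo \cite{LL} extended it to variable entropy. For relativistic ideal fluids, a priori estimates are in \cite{JLM,HSS} and well-posedness is in \cite{DIT}. These results rely on estimates for the vorticity. Those of \cite{IT,LL,DIT} reach much lower regularity than we attempt here.

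We borrow several things from this literature. The scale of weighted spaces and the Eulerian setting come from \cite{IT,DIT}. Raising the power of the weight with the number of derivatives, and combining gradient, divergence and curl terms in one energy, go back to \cite{JM}, where the curl is estimated separately. The expression $(\tr A)^2-\tr A^2$ is the classical null Lagrangian that appears in Korn's inequality. The regularization step of \cite{IT} also lowers $r$ by a small constant. We have not seen such a lowering used to create a supersonic boundary.

\emph{Relativistic viscous fluids.} Away from vacuum, Bemfica, Disconzi and Noronha \cite{BDN} showed that \eqref{eq:IS} is symmetric hyperbolic. The vacuum problem, its boundary condition and the class of data are due to Zhong \cite{Z25,Z26}. We use none of the estimates of those two papers. The only substantial results we quote are Stein's extension theorem and the local existence theorem for symmetric hyperbolic systems on $\R^3$.

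\subsection{Outline of the paper}

\emph{Function spaces, Section~\ref{sec:spaces}.} We prove a Hardy inequality and a product estimate, uniformly over a class of domains.

\emph{Approximation scheme, Section~\ref{sec:scheme}.} We change variables, add the sink and prepare the data.

\emph{Energy estimate, Section~\ref{sec:energy}.} This section contains the main computation.

\emph{Existence of approximate solutions, Section~\ref{sec:approx}.} We solve the problem with a sink on a time interval independent of $\delta$.

\emph{Proof of the main theorem, Section~\ref{sec:main}.} We pass to Lagrangian coordinates and let $\delta\to0$.

\medskip
\noindent\textbf{List of notations}
\begin{itemize}
\item We fix an integer $k\ge\frac1{2\kappa}+10$ and set
\[
N=2k,\qquad \sigma=k+\tfrac1{2\kappa},\qquad m=2\sigma=N+\alpha,\qquad s=N-\sigma-1\ge9.
\]
\item $\nabla^j\psi$ is the array of spatial derivatives of $\psi$ of order $j$, and $\norm\cdot$ is the $L^2$ norm.
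\item $\calF$ is a smooth function of the state $(h,v,z)$, which may change from term to term.
\end{itemize}

\section{Function spaces}\label{sec:spaces}

For a positive function $w$ on an open set $\calO\subset\R^3$, an integer $n\ge0$ and $\tau\ge0$, let
\[
\norm{f}_{H^{n,\tau}_w}^2=\sum_{j=0}^n\norm{w^\tau\nabla^jf}_{L^2(\calO)}^2.
\]

\begin{defn}\label{defn:regular}
Let $K\ge1$, let $\calO\subset B(0,K)$ be open, and let $w\in C^2(\overline\calO)$. The pair $(\calO,w)$ is \emph{$K$-regular} if:
\begin{enumerate}
\item[(i)] there is a constant $\eps\in[0,\frac1{2K}]$ with $w>\eps$ in $\calO$ and $w=\eps$ on $\p\calO$;
\item[(ii)] $\norm w_{C^2}\le K$ and $w+\abs{\nabla w}\ge1/K$;
\item[(iii)] for each $x_0\in\p\calO$ there is a unit vector $\nu$ such that $x+\ell\omega\in\calO$ whenever $x\in\overline\calO\cap B(x_0,1/K)$, $0<\ell\le1/K$, $\abs\omega=1$ and $\omega\cdot\nu\ge\frac12$.
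\end{enumerate}
\end{defn}

The cone condition (iii) makes $\p\calO$ locally a Lipschitz graph, with constants controlled by $K$ \cite[Theorem~1.2.2.2]{Grisvard}. Stein's theorem \cite[Chapter~VI, Theorem~5]{Stein} then gives one extension operator that is bounded from $H^l(\calO)$ to $H^l(\R^3)$ for every $l$, with norm depending only on $K$ and $l$. In particular, $\norm f_{L^\infty(\calO)}\le C(K)\norm f_{H^2(\calO)}$.

In the rest of this section $(\calO,w)$ is $K$-regular, and constants depend on $K$ and on the exponents.

\begin{lem}\label{lem:Hardy}
For $\tau,\tau'\ge0$ and $f\in H^1_{\rm loc}(\calO)$,
\[
\norm{w^\tau f}\le C\big(\norm{w^{\tau+1}\nabla f}+\norm{w^{\tau'}f}\big).
\]
In particular, $H^{n+1,\tau+1}_w\subset H^{n,\tau}_w$.
\end{lem}

\begin{proof}
Work on $\{w>\eps'\}\Subset\calO$, where $\eps<\eps'<1/K$. The field $w^{2\tau+1}f^2\nabla w$ points inward on the boundary of this set, so its divergence has a nonpositive integral. Hence
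\[
\int w^{2\tau}\abs{\nabla w}^2f^2\le C\int w^{2\tau+1}\big(\abs f\abs{\nabla f}+f^2\big).
\]
Since $1\le C(w+\abs{\nabla w}^2)$, Cauchy--Schwarz gives $\norm{w^\tau f}\le C(\norm{w^{\tau+1}\nabla f}+\norm{w^{\tau+1}f})$. Now use $w^{\tau+1}\le\mu w^\tau+C_\mu w^{\tau'}$ with $\mu$ small, absorb the first term, and let $\eps'\downarrow\eps$.
\end{proof}

\begin{lem}\label{lem:embedding}
If $\norm\phi_{H^{N,\sigma+1}_w}\le1$, then
\[
\norm{w^{(j-s)_+}\nabla^j\phi}\le C\quad(j\le N),\qquad
\norm{w^{(j+3-s)_+}\nabla^j\phi}_{L^\infty}\le C\quad(j\le N-2).
\]
In particular, $\norm\phi_{H^6}+\norm\phi_{W^{4,\infty}}\le C$.
\end{lem}

\begin{proof}
The first bound holds for $j=N$, because $N-s=\sigma+1$. It follows for smaller $j$ by downward induction, using Lemma~\ref{lem:Hardy} with $\tau'=\sigma+1$.

For the second bound, let $n=\lfloor s\rfloor$ and $\tau=(j+2-n)_+$. As $\tau$ is an integer, the derivatives of $w^\tau\nabla^j\phi$ of order at most two are bounded by $C\sum_{i=0}^2w^{(j+i-n)_+}\abs{\nabla^{j+i}\phi}$. Thus $w^\tau\nabla^j\phi$ is bounded in $H^2$, hence in $L^\infty$. Finally, $\tau\le(j+3-s)_+$.
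\end{proof}

A \emph{monomial} is a product $\calM=\nabla^{j_1}\phi\cdots\nabla^{j_n}\phi$ of derivatives of components of $\phi$, with $j_1\ge\dots\ge j_n\ge1$. Its \emph{excess} is $\sum_i(j_i-1)$.

\begin{lem}\label{lem:product}
Let $\norm\phi_{H^{N,\sigma+1}_w}\le B$, and let $\calM$ have excess at most $N-1$. If $j_1\le N-2$, then $\norm{w^{\sigma-1}\calM}\le C(B)$. If $j_1\ge N-1$, then all the other factors are bounded by $C(B)$.
\end{lem}

\begin{proof}
If $j_1\ge N-1$, the other factors have order at most two, and Lemma~\ref{lem:embedding} applies. Let $j_1\le N-2$. Placing the first factor in $L^2$ and the others in $L^\infty$, we get $\norm{w^\tau\calM}\le C(B)$ with
\[
\tau=(j_1-s)_++\sum_{i\ge2}(j_i+3-s)_+.
\]
If the sum vanishes, then $\tau\le N-2-s=\sigma-1$. Otherwise, let $q\ge2$ be the last index with $j_q+3>s$. Since $s\ge9$,
\[
\tau\le\sum_{i\le q}(j_i+3-s)\le N-1+2(4-s)\le N-2-s.\qedhere
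\]
\end{proof}

\section{Approximation scheme}\label{sec:scheme}

\subsection{The total pressure as unknown}

Define
\[
z=\frac\pi r,\qquad h=(p+\Pi)^{1/(1+\alpha)}=r\big(1+rz^{2+\alpha}\big)^{1/(1+\alpha)},\qquad v=\frac{\vec u}{u^0}.
\]
For each $z>0$, the map $r\mapsto h$ is a diffeomorphism of $[0,\infty)$. So $r$ and $h/r$ are smooth functions of $(h,z)$, and $h/r=1$ at $h=0$. The \emph{state} $\varphi=(h,v,z)$ will take values in
\[
\calU=\{h\ge0,\ z>0,\ \abs v<1,\ c_s\abs v<1\}.
\]
The following coefficients are smooth on $\calU$:
\begin{gather*}
\gamma=(1-\abs v^2)^{-1/2},\qquad \beta=\gamma^2v,\qquad a=\frac{1+\alpha}{a_1}\Big(\frac hr\Big)^{\alpha},\qquad b=\frac{c_s^2}{ah},\\
M=a^{-1}\big(\gamma^2\Id+\beta\otimes\beta\big),\qquad e=\kappa za_1-a_4.
\end{gather*}
The functions $a$ and $b$ are positive and depend only on $(h,z)$. They are constant at the vacuum:
\begin{equation}\label{eq:vacuum-values}
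a=1+\alpha\quad\text{and}\quad b=\kappa\qquad\text{when }h=0.
\end{equation}
We also set
\[
D=\p_t+v\cdot\nabla,\qquad \Theta=\dv v+\beta\cdot Dv.
\]

\begin{lem}\label{lem:equivalence}
There are smooth functions $f,g$ on $\calU$ such that, where $h>0$, the system \eqref{eq:Euler} is equivalent to the case $\delta=0$ of
\begin{subequations}\label{eq:sink}
\begin{align}
Dh+\delta+hb\,\Theta&=h^2f,\label{eq:h}\\
MDv+\beta\,(Dh+\delta)+\nabla h&=0,\label{eq:v}\\
Dz&=e\,\Theta+g.\label{eq:z}
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
We have $u=\gamma(1,v)$, $u^\mu\p_\mu=\gamma D$ and $\p_\mu u^\mu=D\gamma+\gamma\dv v=\gamma\Theta$. Since $h^{1+\alpha}=r^{1+\alpha}+\pi^{2+\alpha}$, the equations for $r$ and $\pi$ give
\begin{align*}
(1+\alpha)h^\alpha Dh&=-r^\alpha a_1c_s^2\,\Theta-(2+\alpha)\gamma^{-1}r^{2+\alpha}\big(z^{2+\alpha}+\hat\lambda z^{4+2\alpha}\big),\\
Dz&=(\kappa za_1-a_4)\Theta-\gamma^{-1}\big(z+\hat\lambda z^{3+\alpha}\big).
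\end{align*}
These are \eqref{eq:h} and \eqref{eq:z}. The step is reversible, because $(r,\pi)\mapsto(h,z)$ is a diffeomorphism. The momentum equation is $\gamma D(\gamma v)+a(\nabla h+\beta Dh)=0$, and $\gamma D(\gamma v)=aMDv$.
\end{proof}

\subsection{The system with a sink}

From now on $0<\delta\le1$. To keep track of the Lagrangian label, we add an unknown $y\in\R^3$ with
\begin{equation}\label{eq:y}
Dy=0,\qquad y(0,x)=x,
\end{equation}
and we write $\phi=(h,v,z,y)$. The matrix
\[
M-hb\,\beta\otimes\beta=a^{-1}\big(\gamma^2\Id+(1-c_s^2)\beta\otimes\beta\big)
\]
has eigenvalues $\gamma^2/a$ and $\gamma^4(1-c_s^2\abs v^2)/a$, so it is positive definite on $\calU$. Let $G$ be its inverse. By \eqref{eq:vacuum-values}, $G$ does not depend on $z$ when $h=0$. Inserting \eqref{eq:h} into \eqref{eq:v} gives
\begin{equation}\label{eq:Dv}
Dv=-G\big(\nabla h-hb\,\beta\dv v+h^2f\beta\big).
\end{equation}
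It follows that
\begin{equation}\label{eq:schematic}
Dv,\quad\Theta,\quad Dz,\quad h^{-1}(Dh+\delta)\qquad\text{all have the form}\qquad\calF\nabla h+\calF\nabla v+\calF,
\end{equation}
with coefficients independent of $\delta$.

For $h>0$, let $S$ be the symmetric bilinear form in $X=(X_h,X_v,X_z,X_y)$ given by
\begin{equation}\label{eq:S}
\begin{aligned}
S(X,X)&=\frac{X_h^2}{hb}+2X_h\,\beta\cdot X_v+MX_v\cdot X_v+(hbX_z+eX_h)^2+\abs{X_y}^2\\
&=\frac{(X_h+hb\,\beta\cdot X_v)^2}{hb}+G^{-1}X_v\cdot X_v+(hbX_z+eX_h)^2+\abs{X_y}^2.
\end{aligned}
\end{equation}
It is positive definite. By \eqref{eq:h} and \eqref{eq:z}, $hb\,Dz+e\,Dh$ is a function of $\varphi$ and $\delta$ alone. Hence, for $h>0$, equations \eqref{eq:sink} and \eqref{eq:y} are equivalent to the symmetric hyperbolic system
\begin{equation}\label{eq:symmetric}
S(\varphi)D\phi+B^j\p_j\phi=F_\delta(\varphi),\qquad B^j\p_j\phi=(\dv v,\nabla h,0,0),
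\end{equation}
where the $B^j$ are constant symmetric matrices and $F_\delta$ is smooth.

\subsection{Admissible data}

Let $\Omega_0$ be a bounded domain with smooth boundary $\Gamma_0$. Fix $d\in C^\infty(\overline\Omega_0)$ that is positive in $\Omega_0$ and equals $\dist(\cdot,\Gamma_0)$ near $\Gamma_0$. The pair $(\Omega_0,d)$ is $K$-regular for some $K$.

\begin{defn}\label{defn:data}
The data $(r_0,\vec u_0,\pi_0)$ are \emph{$k$-admissible} if they satisfy \eqref{eq:causal}, if $\mfc d\le r_0,\pi_0\le\mfc^{-1}d$ for some $\mfc>0$, and if
\[
\mfN^k:=\norm{r_0}_{H^{2k,\sigma-1/2}_{r_0}}+\norm{\pi_0/r_0}_{H^{2k,\sigma-1/2}_{r_0}}+\norm{\vec u_0}_{H^{2k,\sigma}_{r_0}}+\norm{r_0/\pi_0}_{L^\infty}<\infty.
\]
A constant \emph{depends on the data} if it depends only on $\kappa,k,\hat\zeta,\hat\lambda,\Omega_0,\mfc$ and an upper bound for $\mfN^k$.
\end{defn}

Fix such data. Let $\varphi_0=(h_0,v_0,z_0)$ be the corresponding state and $\phi_0(x)=(\varphi_0(x),x)$.

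\begin{lem}\label{lem:data}
There are $K_0\ge1$ and a compact set $\calK_0\subset\calU$, depending on the data, such that $\varphi_0$ takes values in $\calK_0$, the Lipschitz constant of $\nabla h_0$ on $\overline\Omega_0$ is at most $K_0$, and
\begin{gather*}
r_0\le h_0\le K_0r_0,\qquad h_0+\abs{\nabla h_0}\ge1/K_0,\\
\norm{\phi_0}_{C^3}+\norm{\phi_0}_{H^{N,\sigma}_{h_0}}+\norm{h_0^{\sigma-1/2}\nabla^Nh_0}\le K_0.
\end{gather*}
\end{lem}

\begin{proof}
Lemma~\ref{lem:embedding} on $(\Omega_0,d)$ bounds $(r_0,\vec u_0,z_0)$ in $W^{4,\infty}$. Together with $z_0\ge\mfc^2$ and $c_s\le1$, this gives $\calK_0$, the $C^3$ and Lipschitz bounds, and the comparison of $h_0$ with $r_0$. From $h_0\ge\mfc d$ we get $\abs{\nabla h_0}\ge\mfc$ on $\Gamma_0$, and so $h_0+\abs{\nabla h_0}$ is bounded below. The weighted bounds follow from the chain rule and Lemma~\ref{lem:product}. For the last one, note that $h_0$ is a function of $(r_0,z_0)$ alone.
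\end{proof}

\subsection{Approximate solutions}

Let $\delta$ be small and put $\eps=\delta^3$. The set $\calO=\{h_0>\eps/2\}$ has compact closure in $\Omega_0$. Choose a mollification $\varphi_0^\delta=(h^\delta_0,v^\delta_0,z^\delta_0)$ of $\varphi_0$ with
\begin{equation}\label{eq:mollify}
\norm{\varphi_0^\delta-\varphi_0}_{H^N(\calO)}+\norm{\varphi_0^\delta-\varphi_0}_{C^3(\overline\calO)}\le\eps/4,
\end{equation}
and set $\Omega_0^\delta=\{x\in\calO:h_0^\delta(x)>\eps\}$. Then $\frac12h_0\le h_0^\delta\le2h_0$ on $\Omega^\delta_0$. On its boundary, $h_0^\delta=\eps$ and $\nabla h_0^\delta\ne0$.

\begin{defn}
An \emph{approximate solution} on $[0,T']$ is a smoothly varying family of bounded smooth open sets $\Omega_t^\delta$, starting from $\Omega_0^\delta$, together with a solution $\phi$ of \eqref{eq:sink} and \eqref{eq:y} on them that is smooth up to the boundary. We require that $\varphi\in\calU$, that $\varphi(0)=\varphi_0^\delta$, and that
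\[
h>\eps\ \text{ in }\Omega_t^\delta,\qquad h=\eps\ \text{ and }\ \nabla h\ne0\ \text{ on }\p\Omega_t^\delta.
\]
\end{defn}

\section{Energy estimate}\label{sec:energy}

In this section $\phi$ is an approximate solution whose state lies in a compact set $\calK\subset\calU$. The letters $I,I'$ denote ordered strings of $N$ spatial indices, and $J,J'$ denote strings of $N-1$ indices. We write $\psi_I=\p_{i_1}\cdots\p_{i_N}\psi$ and $D\psi_I=D(\psi_I)$. The string $I\setminus l$ is $I$ with its $l$-th entry removed. Repeated strings are summed, and
\[
G^{II'}=G^{i_1i_1'}\cdots G^{i_Ni_N'},
\]
with $G^{JJ'}$ defined in the same way.

\subsection{The energy}

For $3\times3$ matrices, let $Q(A,A')=\tr A\tr A'-\tr(AA')$. For vector fields $Y$ and $V$, the second derivatives cancel in the identity
\begin{equation}\label{eq:null}
\dv\big(Y\dv V-(Y\cdot\nabla)V\big)=Q(\nabla Y,\nabla V).
\end{equation}
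Our energy is $E(t)=\int_{\Omega_t^\delta}\calE\,dx$, where
\begin{equation}\label{eq:energy}
\calE=h^m\Big(G^{II'}S(\phi_I,\phi_{I'})+\frac Nm\,G^{JJ'}Q(\nabla v_J,\nabla v_{J'})+\sum_{j<N}\abs{\nabla^j\phi}^2\Big).
\end{equation}
We regard $\calE$ as a quadratic form in the arrays $\nabla^j\phi$, $j\le N$, with coefficients depending on $\varphi$. The derivatives $\p_h\calE$, $\p_v\calE$ and $\p_z\calE$ act on these coefficients only. Put
\[
\xi=\Big(h^{\sigma-\frac12}\nabla^Nh,\quad h^\sigma\nabla^N(v,y),\quad h^{\sigma+1}\nabla^Nz,\quad(h^\sigma\nabla^j\phi)_{j<N}\Big).
\]

\begin{lem}\label{lem:coercive}
With $C$ depending on $\calK$,
\[
C^{-1}\abs\xi^2\le\calE\le C\abs\xi^2,\qquad
\abs{h\p_h\calE}+\abs{\p_v\calE}+\abs{\p_z\calE}\le C\abs\xi^2,\qquad
\p_h\calE\ge-C\abs\xi^2.
\]
\end{lem}

\begin{proof}
We have $Q(A,A)\ge-\abs A^2$, and $Q$ is invariant under conjugation. At a given point, choose linear coordinates in which $G=\Id$. This shows that
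\[
G^{JJ'}Q(\nabla v_J,\nabla v_{J'})\ge-G^{II'}\,G^{-1}v_I\cdot v_{I'}.
\]
By the second line of \eqref{eq:S} and $N<m$, the density $\calE$ is bounded below by a positive multiple of
\[
h^m\Big(\sum_I\big(h^{-1}\abs{h_I+hb\,\beta\cdot v_I}^2+\abs{v_I}^2+\abs{hb\,z_I+e\,h_I}^2+\abs{y_I}^2\big)+\sum_{j<N}\abs{\nabla^j\phi}^2\Big).
\]
This controls in turn the components of $\xi$ belonging to $v$, $h$ and $z$. Hence $\calE\ge C^{-1}\abs\xi^2$.

Next, by the first line of \eqref{eq:S},
\[
\calE=\calA_0(\varphi)\xi\cdot\xi+h^{1/2}\calA_1(\varphi)\xi\cdot\xi,
\]
with $\calA_0$ and $\calA_1$ smooth on $\calU$. The second term collects the mixed products $h_Iv_{I'}$ and $h_Iz_{I'}$. This formula gives the upper bounds. The matrix $\calA_0$ is the block diagonal part of the form $\calE$, so it is uniformly positive. Each block of $\xi$ carries a power of $h$ with exponent at least $\sigma-\frac12>0$. Therefore
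\[
h\p_h\calE\ge(m-1)\calA_0\xi\cdot\xi-Ch^{1/2}\abs\xi^2\ge\big(C^{-1}-Ch^{1/2}\big)\abs\xi^2.
\]
The last bound follows, since $C^{-1}h^{-1}-Ch^{-1/2}$ is bounded below for $h>0$.
\end{proof}

\subsection{The differentiated equations}

Fix a time $t$ at which $(\Omega_t^\delta,h)$ is $K$-regular and $E(t)\le B$. Until the end of this section, $C$ depends on $\calK$, $K$ and $B$, but not on $\delta$. We write $O_\tau$ for any expression $\psi$ with $\norm{h^\tau\psi}_{L^2(\Omega_t^\delta)}\le C$. Thus $hO_\tau=O_{\tau-1}$, and an $O_\tau$ is also an $O_{\tau'}$ for $\tau'\ge\tau$.

By Lemma~\ref{lem:coercive}, $\norm\phi_{H^{N,\sigma+1}_h}\le C$, so $\norm\phi_{C^3}\le C$. Lemmas~\ref{lem:coercive} and~\ref{lem:Hardy} also give
\begin{gather*}
\nabla^Nh=O_{\sigma-1/2},\qquad\nabla^N(v,y)=O_\sigma,\qquad\nabla^Nz=O_{\sigma+1},\\
\nabla^{N-1}(h,v,y)=O_{\sigma-1},\qquad\nabla^{N-1}z=O_\sigma.
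\end{gather*}
By Lemma~\ref{lem:product}, a monomial of excess at most $N-1$, with a bounded coefficient, is
\begin{enumerate}
\item[(R1)] $O_{\sigma-1}$, if its factors have order at most $N-1$ in $(h,v,y)$ and at most $N-2$ in $z$;
\item[(R2)] $O_\sigma$, if they have order at most $N$ in $(h,v,y)$ and at most $N-1$ in $z$;
\item[(R3)] $O_{\sigma+1}$ in every case.
\end{enumerate}
When we apply at most $N$ derivatives to $\calF\nabla\phi+\calF$, all the resulting monomials have excess at most $N-1$, except for the terms $\calF\nabla^{N+1}\phi$.

\begin{lem}\label{lem:commuted}
We have
\begin{align}
Dh_I+hb\,(\dv v_I+\beta\cdot Dv_I)+v_I\cdot\nabla h+\kappa\sum_{l=1}^N\p_{i_l}h\,\dv v_{I\setminus l}&=O_{\sigma-1/2},\label{eq:hI}\\
Dv_I+G(\nabla h_I-hb\,\beta\dv v_I)&=O_\sigma,\label{eq:vI}\\
MDv_I+\beta Dh_I+\nabla h_I&=O_\sigma,\label{eq:vI2}\\
hb\,Dz_I+e\,Dh_I&=O_\sigma.\label{eq:zI}
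\end{align}
Moreover, $Dy_I=O_\sigma$, and $D\nabla^j\phi=O_\sigma$ for $j<N$.
\end{lem}

\begin{proof}
The commutator $(D\psi)_I-D\psi_I$ is a sum of terms $\nabla^lv\,\nabla^{N+1-l}\psi$ with $1\le l\le N$. It is $O_\sigma$ for $\psi=v,y$ and $O_{\sigma+1}$ for $\psi=z$. For $\psi=h$ it equals $v_I\cdot\nabla h+O_{\sigma-1/2}$. This gives the claim about $Dy_I$. The claim about $D\nabla^j\phi$ follows in the same way from \eqref{eq:schematic} and (R2).

\emph{The velocity.} The $z$-derivative of the right side of \eqref{eq:Dv} is $O(h)$, because $\p_zG=0$ at $h=0$. Apply $\p_I$ to \eqref{eq:Dv}. Apart from the terms of order $N+1$, the only term not covered by (R2) is a bounded multiple of $h\nabla^Nz=O_\sigma$. This proves \eqref{eq:vI}.

If we apply $\p_J$ instead, the terms not covered by (R1) are bounded multiples of $\nabla^Nh$, $h\nabla^Nv$ and $h\nabla^{N-1}z$. So $(Dv)_J=O_{\sigma-1/2}$. Since $\beta$ depends only on $v$, rules (R1) and (R2) now give
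\begin{equation}\label{eq:Theta}
\Theta_J=\dv v_J+O_{\sigma-1/2},\qquad\Theta_I=\dv v_I+\beta\cdot Dv_I+O_\sigma.
\end{equation}

\emph{The pressure.} Apply $\p_I$ to \eqref{eq:h}; the constant $\delta$ drops out. By \eqref{eq:vacuum-values}, $hb=\kappa h+h^2\calF$. Hence
\[
(hb\,\Theta-h^2f)_I=hb\,\Theta_I+\sum_{l=1}^N\p_{i_l}(hb)\,\Theta_{I\setminus l}+O_{\sigma-1/2}.
\]
Indeed, in the omitted terms $\Theta$ receives at most $N-2$ derivatives. Those not covered by (R1) are bounded multiples of $\nabla^Nh$, $h^2\nabla^N(v,z)$ and $h\nabla^{N-1}z$. Inserting \eqref{eq:Theta} and $\nabla(hb)=\kappa\nabla h+O(h)$, we obtain \eqref{eq:hI}.

Equation \eqref{eq:vI2} is $G^{-1}$ times \eqref{eq:vI} plus $\beta$ times \eqref{eq:hI}.

\emph{The viscosity.} By \eqref{eq:hI} and \eqref{eq:Theta}, $Dh_I=-hb\,\Theta_I+O_\sigma$. By \eqref{eq:z} and (R3), $Dz_I=e\,\Theta_I+O_{\sigma+1}$. Eliminating $\Theta_I$ gives \eqref{eq:zI}.
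\end{proof}

\subsection{The energy inequality}

\begin{prop}\label{prop:energy}
There are $C$ and $\delta_1>0$, depending on $\calK$, $K$ and $B$, with the following property. If $\delta\le\delta_1$, $(\Omega_t^\delta,h)$ is $K$-regular and $E(t)\le B$, then $E'(t)\le C$.
\end{prop}

\begin{proof}
We write $\simeq$ for equality up to a function whose $L^1(\Omega_t^\delta)$ norm is at most $C$. In particular,
\[
h^m\,O_\sigma\,O_\sigma\simeq0,\qquad h^{m-1}\,O_{\sigma-1/2}\,O_{\sigma-1/2}\simeq0.
\]
Since $D\nabla^j\phi=O_\sigma$ for $j<N$,
\begin{equation}\label{eq:DE}
\tfrac12D\calE\simeq\tfrac12\p_\varphi\calE\cdot D\varphi+h^mG^{II'}S(D\phi_I,\phi_{I'})+\frac Nm\,h^mG^{JJ'}Q(D\nabla v_J,\nabla v_{J'}).
\end{equation}

\noindent\textbf{Step 1: the symmetrizer.} By \eqref{eq:S},
\begin{align*}
S(D\phi_I,\phi_{I'})={}&\Big(\frac{Dh_I}{hb}+\beta\cdot Dv_I\Big)h_{I'}+(MDv_I+\beta Dh_I)\cdot v_{I'}\\
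&+(hb\,Dz_I+e\,Dh_I)(hb\,z_{I'}+e\,h_{I'})+Dy_I\cdot y_{I'}.
\end{align*}
The second line is $O_\sigma O_\sigma$. In the first line use \eqref{eq:hI}, \eqref{eq:vI2} and $b^{-1}=\alpha+O(h)$. As $G^{II'}$ is symmetric, we find
\begin{align*}
h^mG^{II'}S(D\phi_I,\phi_{I'})\simeq{}&-h^mG^{II'}\dv(h_Iv_{I'})\\
&-h^{m-1}G^{II'}\Big(\alpha\,v_I\cdot\nabla h+\sum_l\p_{i_l}h\,\dv v_{I\setminus l}\Big)h_{I'}.
\end{align*}
Move $h^mG^{II'}$ inside the divergence. The derivative of $G^{II'}$ is harmless. The derivative of $h^m$ changes $\alpha$ to $\alpha-m=-N$ in the last line. The $N$ terms of the sum over $l$ contribute equally. Splitting off one index from each of $I$ and $I'$, we get
\begin{equation}\label{eq:step1}
h^mG^{II'}S(D\phi_I,\phi_{I'})\simeq-\dv\big(h^mG^{II'}h_Iv_{I'}\big)-Nh^{m-1}\nabla h\cdot W,
\end{equation}
where
\[
W=G^{JJ'}\big(Y_J\dv v_{J'}-(Y_J\cdot\nabla)v_{J'}\big)
\]
and $Y_J=G\nabla h_J$. Adding a term $O(h\abs{\nabla^Nv})$ to $Y_J$ does not affect \eqref{eq:step1}. We use this freedom to take instead
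\[
Y_J=G(\nabla h_J-hb\,\beta\dv v_J).
\]

\noindent\textbf{Step 2: the null form.} With this choice, \eqref{eq:vI} says that $\nabla Y_J=-D\nabla v_J+O_\sigma$. By \eqref{eq:null},
\begin{align*}
-Nh^{m-1}\nabla h\cdot W&=-\frac Nm\dv(h^mW)+\frac Nm\,h^m\dv W\\
&\simeq-\frac Nm\dv(h^mW)-\frac Nm\,h^mG^{JJ'}Q(D\nabla v_J,\nabla v_{J'}).
\end{align*}
The last term cancels the last term of \eqref{eq:DE}. Therefore
\begin{equation}\label{eq:identity}
D\calE+\dv\calJ\simeq\p_\varphi\calE\cdot D\varphi,\qquad\calJ=2h^m\Big(G^{II'}h_Iv_{I'}+\frac NmW\Big).
\end{equation}
The flux satisfies the pointwise bound
\begin{equation}\label{eq:flux}
\abs\calJ\le Ch^m\big(\abs{\nabla^Nh}+h\abs{\nabla^Nv}\big)\abs{\nabla^Nv}\le Ch^{1/2}\calE.
\end{equation}

\noindent\textbf{Step 3: the sink.} By \eqref{eq:schematic}, $\abs{Dh+\delta}\le Ch$, and $Dv$ and $Dz$ are bounded. Lemma~\ref{lem:coercive} gives
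\[
\p_\varphi\calE\cdot D\varphi=(Dh+\delta)\p_h\calE-\delta\,\p_h\calE+\p_v\calE\cdot Dv+\p_z\calE\,Dz\le C\calE.
\]
The outer normal of $\Omega_t^\delta=\{h>\eps\}$ is $-\nabla h/\abs{\nabla h}$. The outward speed of its boundary relative to the fluid is $Dh/\abs{\nabla h}$. Integrating \eqref{eq:identity}, and using that $\dv v$ is bounded, we obtain
\[
E'(t)\le C+\int_{\p\Omega_t^\delta}\frac{\calE\,Dh+\calJ\cdot\nabla h}{\abs{\nabla h}}\,dS.
\]
On the boundary $h=\delta^3$. By \eqref{eq:flux}, the numerator is at most $(-\delta+C\delta^{3/2})\calE$, which is nonpositive for small $\delta$.
\end{proof}

\section{Existence of approximate solutions}\label{sec:approx}

Fix $0<\mu\le1/(50K_0^2)$ so small that the compact set
\[
\calK=\{\varphi:h\ge0,\ \dist(\varphi,\calK_0)\le2\mu\}
\]
lies in $\calU$.

\subsection{Uniform bounds}

\begin{prop}\label{prop:bootstrap}
There are $K$, $B$, $\Lambda\ge K_0+1$, $T\in(0,1]$ and $\delta_0>0$, depending on the data, with the following property. Let $\delta\le\delta_0$, and let $\phi$ be an approximate solution on $[0,T']\subset[0,T]$ with
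\begin{equation}\label{eq:hypothesis}
\varphi\in\calK,\qquad\norm{\phi(t)}_{C^3}\le2\Lambda.
\end{equation}
Then, for all $t\le T'$, the pair $(\Omega_t^\delta,h)$ is $K$-regular and
\begin{equation}\label{eq:conclusion}
\dist(\varphi,\calK_0)\le\mu,\qquad\abs{\nabla y-\Id}\le\mu,\qquad E(t)\le B,\qquad\norm{\phi(t)}_{C^3}\le\Lambda.
\end{equation}
\end{prop}

\begin{proof}
The constants $K$ and $B$ will not depend on $\Lambda$. We choose them first, then $\Lambda$, and finally $T$ and $\delta_0$.

By \eqref{eq:schematic} and \eqref{eq:hypothesis}, $Dh\le-\delta+C(\Lambda)\delta^3<0$ on $\p\Omega_t^\delta$. So the backward trajectory of $v$ through any $x\in\overline{\Omega_t^\delta}$ stays in the domain until time zero, where it reaches $y=y(t,x)$. Also $\abs{D\nabla^j\phi}\le C(\Lambda)$ for $j\le2$. Using \eqref{eq:mollify}, we get for small $T$ and $\delta_0$
\begin{equation}\label{eq:close}
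\abs{x-y}+\sum_{j\le2}\abs{\nabla^j\phi(t,x)-\nabla^j\phi_0(y)}\le C(\Lambda)T+C\eps\le\mu.
\end{equation}
This gives the first two bounds in \eqref{eq:conclusion}, and conditions (i) and (ii) of Definition~\ref{defn:regular}.

To check (iii), let $x_0\in\p\Omega_t^\delta$. Then $\abs{\nabla h(t,x_0)}\ge1/(2K_0)$; let $\nu$ be the direction of this vector. For $x\in\overline{\Omega_t^\delta}\cap B(x_0,2\mu)$, the bound \eqref{eq:close} gives
\[
\abs{\nabla h(t,x)-\nabla h(t,x_0)}\le2\mu+4K_0\mu\le\frac1{8K_0}.
\]
Hence $\omega\cdot\nabla h(t,x)>0$ for every unit vector $\omega$ with $\omega\cdot\nu\ge\frac12$. Consider a segment of length $\mu$ in such a direction, starting in $\overline{\Omega_t^\delta}\cap B(x_0,\mu)$. The function $h$ increases along it, so it enters or stays in $\Omega^\delta_t$ and cannot reach the boundary $\{h=\eps\}$. Thus $(\Omega_t^\delta,h)$ is $K$-regular, with $K$ depending on the data.

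By Lemma~\ref{lem:data}, Lemma~\ref{lem:coercive} and \eqref{eq:mollify}, we have $E(0)\le B-1$ for some $B$ depending on the data. By Proposition~\ref{prop:energy}, $E'\le C$ as long as $E\le B$. So $E\le B$ on $[0,T']$ if $CT<1$. Lemmas~\ref{lem:coercive} and~\ref{lem:embedding} now give $\norm{\phi(t)}_{C^3}\le C(\calK,K,B)$. We take $\Lambda$ to be the larger of this constant and $K_0+1$.
\end{proof}

\subsection{Continuation}

We use the classical local existence theorem in the following form; see \cite{Kato} and \cite[Chapter~2]{Majda}.

\begin{thm}\label{thm:Kato}
Let the symmetric matrices $A^0,\dots,A^3$ and the vector $F$ be smooth functions of $\phi\in\R^n$, bounded with all their derivatives. Assume that $A^0$ is uniformly positive and that $F(0)=0$. For each $L$ there are $\tau,L'>0$ such that, for all initial data in $C_c^\infty(\R^3)$ with $H^6$ norm at most $L$, the system
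\[
A^0(\phi)\p_t\phi+A^j(\phi)\p_j\phi=F(\phi)
\]
has a smooth solution on $[0,\tau]\times\R^3$ with $\norm{\phi(t)}_{H^6}+\norm{\p_t\phi(t)}_{H^5}\le L'$.
\end{thm}

\begin{prop}\label{prop:existence}
For every sufficiently small $\delta$ there is an approximate solution on $[0,T]$ that satisfies the conclusions of Proposition~\ref{prop:bootstrap}.
\end{prop}

\begin{proof}
The initial state satisfies \eqref{eq:hypothesis}. Suppose that an approximate solution satisfying \eqref{eq:hypothesis}, and hence \eqref{eq:conclusion}, is known on $[0,T']$, where $0\le T'<T$. It suffices to continue it, keeping \eqref{eq:hypothesis}, for a time $\tau>0$ that may depend on $\delta$ but not on $T'$.

By Lemma~\ref{lem:embedding} and Stein's theorem, $\phi(T')$ has an extension in $C_c^\infty(\R^3)$ whose $H^6$ norm is bounded in terms of the data. Choose a smooth function $0\le\chi(\varphi)\le1$, compactly supported in $\calU\cap\{h>0\}$ and equal to $1$ on $\calK\cap\{h\ge\eps\}$. Apply Theorem~\ref{thm:Kato}, starting at time $T'$, to
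\[
\big(\chi S+(1-\chi)\Id\big)\p_t\phi+\chi\,(v^jS+B^j)\p_j\phi=\chi F_\delta.
\]
This system agrees with \eqref{eq:symmetric} where $\chi=1$. We obtain a smooth solution on $[T',T'+\tau]\times\R^3$. Its spatial derivatives of order at most three are Lipschitz in $(t,x)$, with bounds independent of $T'$.

Let $\psi$ be a smooth function with $\psi(q)=1/q$ for $q\ge(4K)^{-2}$. Define $\Omega_t^\delta$ by transporting $\Omega_{T'}^\delta$ along the bounded vector field
\[
-\p_th\;\psi(\abs{\nabla h}^2)\,\nabla h.
\]
The function $h$ is constant along its flow wherever $\abs{\nabla h}\ge1/(4K)$. By shrinking $\tau$, independently of $T'$, we can make the change of $\nabla^j\phi$ along this flow as small as we wish for $j\le3$.

At time $T'$, each point of the closed domain satisfies $\abs{\nabla h}\ge1/(2K)$ or $h\ge1/(2K)$, and boundary points satisfy the first inequality. In the first case $h$ is conserved and $\nabla h$ stays nonzero. In the second case $h$ stays above $1/(4K)>\eps$. Thus $h>\eps$ in $\Omega_t^\delta$, while $h=\eps$ and $\nabla h\ne0$ on its boundary.

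The bounds \eqref{eq:conclusion} at time $T'$ imply \eqref{eq:hypothesis} up to time $T'+\tau$. Hence $\chi=1$ on $\Omega_t^\delta$, and \eqref{eq:symmetric} holds there. The old and new solutions join smoothly, because the equations determine all time derivatives at $t=T'$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{thm}[Main theorem]\label{thm:main}
Let $k\ge\frac1{2\kappa}+10$ be an integer, and let $(r_0,\vec u_0,\pi_0)$ be $k$-admissible. There are $T\in(0,1]$, depending on the data in the sense of Definition~\ref{defn:data}, and a solution $(R,\vec U,P,\eta)\in C^1([0,T]\times\overline\Omega_0)$ of \eqref{eq:Lagrange} such that, with $A_0=P/R$,
\begin{equation}\label{eq:regularity}
\sup_{0\le t\le T}\Big(\norm{(\vec U,\eta,\p_t\eta)}_{H^{2k,k+\frac1{2\kappa}}_{r_0}}
+\norm{(R,A_0,\p_tR,\p_tA_0,\p_t\vec U)}_{H^{2k-2,k-1+\frac1{2\kappa}}_{r_0}}\Big)<\infty.
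\end{equation}
Moreover, $\frac12r_0\le R\le2r_0$, the function $A_0$ lies between two positive constants, and each $\eta(t,\cdot)$ is bi-Lipschitz on $\overline\Omega_0$.
\end{thm}

\begin{proof}
Let $\phi^\delta$ be the solutions given by Proposition~\ref{prop:existence}. Fix an open set $\omega\Subset\Omega_0$. The constants below, and the reductions of $T$, do not depend on $\omega$ or $\delta$.

\medskip
\noindent\textbf{Step 1: the flow.} For small $\delta$ we have $\omega\subset\Omega_0^\delta$ and $h_0^\delta\ge4\delta$ on $\omega$. Let $\eta^\delta(t,y)$ be the trajectory of $v^\delta$ starting at $y\in\omega$. By \eqref{eq:schematic}, $\abs{Dh^\delta}\le Ch^\delta$ as long as $h^\delta\ge\delta$. Reduce $T$ so that $e^{CT}\le2$. Then $h^\delta$ changes by at most a factor of two along the trajectory. The trajectory therefore stays in the domain up to time $T$, and
\begin{equation}\label{eq:weights}
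\tfrac14h_0\le h^\delta\circ\eta^\delta\le4h_0\qquad\text{on }[0,T]\times\omega.
\end{equation}
By \eqref{eq:y}, $y^\delta\circ\eta^\delta=\Id$. So $\eta^\delta(t,\cdot)$ is injective, its Jacobian matrix is $(\nabla y^\delta)^{-1}\circ\eta^\delta$, and
\begin{equation}\label{eq:chain}
\nabla_y(\psi\circ\eta^\delta)=\big((\nabla y^\delta)^{-\mathsf T}\nabla\psi\big)\circ\eta^\delta,\qquad
\p_t(\psi\circ\eta^\delta)=(D\psi)\circ\eta^\delta.
\end{equation}

\noindent\textbf{Step 2: bounds in Lagrangian coordinates.} Let $\Phi$ be a smooth function on $\calU$. Iterating \eqref{eq:chain}, we see that $\nabla_y^j(\Phi(\varphi^\delta)\circ\eta^\delta)$, for $j\ge1$, is the composition with $\eta^\delta$ of a sum of monomials in $\phi^\delta$ with bounded coefficients. These have excess at most $j-1$ and factors of order at most $j$. If $\Phi$ depends only on $v$, no derivative of $z$ occurs.

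By \eqref{eq:schematic}, the same description applies to $\nabla_y^j\p_t(\Phi(\varphi^\delta)\circ\eta^\delta)$, except that the excess is at most $j$ and factors of order $j+1$ in $(h,v)$ may occur.

Now apply (R2) for $j\le N$ and (R1) for $j\le N-2$, and change variables using \eqref{eq:weights}. Since $h_0\sim r_0$, this gives, for every $t\le T$ and with norms taken over $\omega$,
\begin{equation}\label{eq:Lagrangian-bounds}
\begin{gathered}
\norm{\Phi(v^\delta)\circ\eta^\delta}_{H^{N,\sigma}_{r_0}}\le C_\Phi,\\
\norm{\Phi(\varphi^\delta)\circ\eta^\delta}_{H^{N-2,\sigma-1}_{r_0}}+\norm{\p_t(\Phi(\varphi^\delta)\circ\eta^\delta)}_{H^{N-2,\sigma-1}_{r_0}}\le C_\Phi.
\end{gathered}
\end{equation}

\noindent\textbf{Step 3: the limit.} By the $C^3$ bound and \eqref{eq:chain}, the $y$-derivatives of $(\varphi^\delta\circ\eta^\delta,\eta^\delta)$ of order at most two are bounded, together with their first derivatives in $(t,y)$. Exhaust $\Omega_0$ by sets $\omega$. The Arzel\`a--Ascoli theorem gives a sequence $\delta\to0$ along which these functions converge locally uniformly on $[0,T]\times\Omega_0$.

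The equations express the time derivatives as smooth functions of these quantities and of $\delta$, so the time derivatives converge too. The limit therefore solves \eqref{eq:sink} with $\delta=0$ in Lagrangian coordinates, together with $\p_t\eta=v$, and its initial value is $(\varphi_0,\Id)$. Its first derivatives are Lipschitz, so it is $C^1$ up to the boundary. Its state lies in $\calK$.

Define $R,\vec U,A_0$ from the limiting state, and put $P=RA_0$. The bounds \eqref{eq:Lagrangian-bounds} pass to the limit by weak lower semicontinuity, and they hold on all of $\Omega_0$ because they are uniform in $\omega$. Taking $\Phi=v,\ \gamma v,\ r,\ z$ and integrating $\p_t\eta$ in time gives \eqref{eq:regularity}.

We have $\norm{\eta(t)-\Id}_{W^{1,\infty}}\le Ct$. After reducing $T$, the map $\eta(t)-\Id$ extends to $\R^3$ with Lipschitz constant at most $\frac12$. So $\eta(t)$ is the restriction of a bi-Lipschitz homeomorphism of $\R^3$, and it maps $\Gamma_0$ onto the boundary of $\Omega_t=\eta(t,\Omega_0)$.

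By \eqref{eq:weights}, $h$ is positive in the interior. Lemma~\ref{lem:equivalence} then gives the differential equations in \eqref{eq:Lagrange}. The first of them shows that $\abs{\p_tR}\le CR$, so $\frac12r_0\le R\le2r_0$ after a last reduction of $T$. Since the state lies in $\calK$, the function $A_0$ lies between two positive constants. Hence $R$ and $P$ vanish on $\Gamma_0$ and are comparable to $\dist(\cdot,\Gamma_0)$.
\end{proof}

\begin{rmk}\label{rmk:comparison}
Theorem~\ref{thm:main} implies \cite[Theorem~7.7]{Z26}. There $l_0$ is the least integer greater than $\frac1{2\kappa}+2$, and
\[
m_0\ge3l_0+3,\qquad k\ge m_0+7,\qquad k_0=2k+9-m_0.
\]
So $k>\frac1{2\kappa}+10$ and $k_0\ge k+16$. The data there are $k_0$-admissible and satisfy a smallness condition on $r_0$ that implies \eqref{eq:causal}. By Lemma~\ref{lem:Hardy} they are $k$-admissible, with $\mfN^k\le C\mfN^{k_0}$.

The bounds asserted there for $\vec U$, $\p_t\vec U$ and $\eta$ are part of \eqref{eq:regularity}. The assertion
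\[
R,A_0\in W^{1,\infty}_tH^{2k-4,\,k-\frac52+\frac1{2\kappa}}_{r_0}
\]
follows from \eqref{eq:regularity} and Lemma~\ref{lem:Hardy}. Finally, \cite{Z26} defines $(R,A_0,\eta)$ from $\vec U$ by ordinary differential equations in $t$. Our functions solve those equations with the same initial values, so they agree with the functions defined there.
\end{rmk}

\end{document}
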